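\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\Sph}{\mathbb S^3}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}{}^3}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\MS}{\mathcal M^{\mathbb S^3}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\DeclareMathOperator{\Int}{int}
\let\epsilon\varepsilon

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innerprop}{Proposition}
\newenvironment{customprop}[1]{\renewcommand\theinnerprop{#1}\innerprop}{\endinnerprop}

\begin{document}

\title{Hyperbolic Cantor set complements by cutting and pasting}
\author{Claude}
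\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremaschi and Vargas Pallete proved that a hyperbolic 3-manifold which embeds in $\Sph$, has no rank two cusps and is exhausted by $\pi_1$-injective submanifolds is a geometric limit of hyperbolic Cantor set complements in $\Sph$. We give a short proof. After the reduction to the convex co-compact case, it uses only explicit cutting and pasting, which leaves the metric unchanged on any prescribed compact set.
\end{abstract}

\maketitle

\section*{Introduction}

Complements of wild Cantor sets in $\Sph$ are a natural source of hyperbolic 3-manifolds of infinite type. Souto and Stover \cite{SS} found the first hyperbolic example, using Thurston's hyperbolization and compactness theorems. One can then ask which geometry such complements may have. For knot complements this question was studied by Purcell and Souto \cite{PS}, who showed that their geometric limits include all one-ended hyperbolic manifolds of finite type that embed in $\Sph$; see \cite{FPS} for a constructive variant in other ambient manifolds. For Cantor sets, Cremaschi and Vargas Pallete \cite{CVP} proved the following.\footnote{The hypotheses are those of \cite[Definition 2.2 and Theorem 2.6]{CVP}. The exhaustion is a standing assumption in that paper, although the statement displayed in its introduction does not repeat it.}

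\begin{customthm}{\ref{main}}
Let $M$ be a hyperbolic 3-manifold that embeds in $\Sph$ and has no rank two cusps. Suppose that $\pi_1(M)$ is finitely generated, or that $M$ is exhausted by compact $\pi_1$-injective submanifolds. Then there are Cantor sets $\mathcal C_i\subset\Sph$ and complete hyperbolic metrics on $N_i=\Sph\setminus\mathcal C_i$ such that $N_i\to M$ geometrically.
\end{customthm}

This note gives a simpler proof. The outline comes from \cite{CVP}: reduce to convex co-compact manifolds by the Strong Density Theorem, and then repeatedly attach thickened surfaces so as to cut the complement in $\Sph$ into ever smaller pieces. The difficulty is to attach a surface along a given curve $c$ while keeping control of the metric. In \cite{CVP} this is done by building a cusped group from a chain of tangent disks, proving it geometrically finite with Epstein surfaces, applying Maskit combination three times, and removing the resulting rank two cusps by hyperbolic Dehn filling.

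We replace all of these steps by one observation. If $c$ is locally an arc of a circle in the conformal boundary, then a Fuchsian surface can be glued in along $c$ directly. In general $c$ is isotopic to a polygon, and \emph{one 1-handle at each corner splits a polygon into locally circular curves}. No cusps appear and nothing is deformed. So the metrics in the iteration are eventually constant on compact sets, and their convergence needs no argument. Moreover $c$ is arbitrary, even null-homotopic, so we need no handlebody complements, $\pi_1$-injective disk systems or incompressibility. In the convex co-compact case the conclusion is also stronger than that of \cite{CVP}:

\begin{customthm}{\ref{cc}}
Let $M$ be a convex co-compact hyperbolic 3-manifold such that $\overline M$ embeds in $\Sph$. Then every compact subset of $M$ embeds isometrically in a complete hyperbolic manifold $\Sph\setminus\mathcal C$, where $\mathcal C$ is a Cantor set.
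\end{customthm}

The two gluing operations that we use are special cases of the classical combinations of Klein and Maskit \cite{Mas}. They are simple enough to be checked directly, and we do so.

\section{Background}

\subsection{Notation and conventions}
All manifolds are orientable, and submanifolds are tame. A compact 3-manifold that embeds in $\Sph$ is identified with a PL submanifold of $\Sph$, see \cite{Mo}. We write $I=[0,1]$, and $\Sigma_{g,1}$ for the compact surface of genus $g$ with one boundary circle.

A hyperbolic 3-manifold is a quotient $M=\HH^3/\Gamma$ with $\Gamma<\PSL(\C)$ discrete and torsion-free. It has no rank two cusps if and only if $\Gamma$ contains no $\mathbb Z^2$. We put $\Hb=\HH^3\cup\widehat\C$, in the upper half-space model, and $\overline M=(\HH^3\cup\Omega(\Gamma))/\Gamma$, where $\Omega(\Gamma)$ is the domain of discontinuity. The manifold $M$ is \emph{convex co-compact} if $\overline M$ is compact. In that case all non-trivial elements of $\Gamma$ are loxodromic. See \cite{MT} for these facts.

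The words \emph{isometric} and \emph{bilipschitz} refer to lengths of paths. A sequence $N_i$ converges \emph{geometrically} to $M$ if, for every compact $K\subset M$ and every $\epsilon>0$, there are $(1+\epsilon)$-bilipschitz embeddings $K\hookrightarrow N_i$, respecting suitable base points, for all large $i$.

\subsection{Cores and density}
The next two theorems are used only in Section \ref{sec:red}. A \emph{core} of a 3-manifold is a compact connected 3-dimensional submanifold whose inclusion is an isomorphism on $\pi_1$.

\begin{thm}[\cite{Sc,MMS}]\label{cores}
A 3-manifold with finitely generated fundamental group has a core. Any two irreducible cores of an orientable irreducible 3-manifold are homeomorphic.
\end{thm}

\begin{thm}[Strong Density]\label{density}
Let $M=\HH^3/\Gamma$ be hyperbolic, with $\Gamma$ finitely generated and containing no $\mathbb Z^2$. Then $M$ is a strong limit of convex co-compact manifolds $M_i$. That is, there are isomorphisms $\rho_i:\pi_1(M)\to\pi_1(M_i)$ such that every compact connected submanifold $L\subset M$ admits, for large $i$, embeddings $f_i:L\hookrightarrow M_i$ which agree with $\rho_i$ on $\pi_1$ and whose bilipschitz constants tend to $1$.
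\end{thm}

This combines the Density Theorem \cite{NS,Oh} with \cite[Theorem 1.4]{BS}; it is stated in \cite[Section 2]{PS} and is the same input as in \cite{CVP}. For the description of strong convergence by embeddings see \cite{CM}. The only elementary case that is not already convex co-compact is $\langle z\mapsto z+1\rangle$, which is the strong limit of $\langle z\mapsto(1+\frac1i)z+1\rangle$.

\subsection{Kleinian manifolds}

\begin{defin}
A \emph{Kleinian manifold} is a compact connected 3-manifold $X$ with $\partial X\neq\emptyset$, together with an atlas of charts onto open subsets of $\Hb$ whose transition maps are locally in $\PSL(\C)$.
\end{defin}

The following standard fact is the reason that our gluings need only be checked locally.

\begin{lem}\label{complete}
If $X$ is a Kleinian manifold, then the hyperbolic metric on $M=\Int X$ is complete and $X=\overline M$. In particular $M$ is convex co-compact.
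\end{lem}

\begin{proof}
In a chart, hemispheres of radii $r'<r$ about a point of $\partial X$ are at distance $\log(r/r')$ from each other. So no Cauchy sequence in $M$ accumulates on $\partial X$. As $X$ is compact, $M$ is complete, say $M=\HH^3/\Gamma$. The developing map $\widetilde X\to\Hb$ is a local homeomorphism that is injective on the interior, and hence injective. Its image lies in $\HH^3\cup\Omega(\Gamma)$, since $\Gamma$ acts on it properly discontinuously. Thus $X$ is an open and compact subset of the connected manifold $\overline M$.
\end{proof}

\section{Reduction to convex co-compact manifolds}\label{sec:red}

As in \cite{CVP}, let $\MS$ be the class of hyperbolic 3-manifolds that embed in $\Sph$, have no rank two cusps, and either have finitely generated fundamental group or are exhausted by compact $\pi_1$-injective submanifolds. The following reduction is essentially \cite[Proposition 2.4]{CVP}; we include a full proof.

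\begin{prop}\label{reduction}
Let $M\in\MS$, let $K\subset M$ be compact and let $\epsilon>0$. Then $K$ has a $(1+\epsilon)$-bilipschitz embedding in a convex co-compact manifold $M'$ such that $\overline{M'}$ embeds in $\Sph$.
\end{prop}

\begin{proof}
We may assume that $K$ is connected. If $\pi_1(M)$ is finitely generated, let $Q$ be a core of $M$. Otherwise let $Q$ be the component containing $K$ of a large member of the exhaustion. In both cases $K$ and $Q$ lift to the cover $\widehat M$ of $M$ with group $\pi_1(Q)$. If this group is trivial, take $M'=\widehat M=\HH^3$.

Otherwise $Q$ lies in no ball of $M$. Since $M$ is irreducible, each sphere in $\partial Q$ then bounds a ball outside $Q$, and we add these balls to $Q$. Now $Q$ is irreducible. Indeed, a sphere in $\Int Q$ bounds a ball $B\subset M$. The group $\pi_1(Q\cap B)$ is a free factor of $\pi_1(Q)$ that dies in $\pi_1(M)$, so it is trivial. Hence $\partial(Q\cap B)$ consists of spheres, so $B$ contains no component of $\partial Q$, and $B\subset Q$.

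Apply Theorem \ref{density} to $\widehat M$, with $L$ containing the lifts of $K$ and $Q$. For large $i$ the map $f_i$ is $(1+\epsilon)$-bilipschitz and $f_i(Q)$ is an irreducible core of $M_i$. The complement of an open boundary collar in $\overline{M_i}$ is another one. By Theorem \ref{cores}, $\overline{M_i}$ is homeomorphic to $Q\subset M$, and so it embeds in $\Sph$.
\end{proof}

\subsection{The general case from the convex co-compact one}
Theorem \ref{cc} is proved in Sections \ref{sec:glue} and \ref{sec:cc}, independently of this section. Granting it, we obtain the main result.

\begin{thm}\label{main}
For every $M\in\MS$ there are Cantor sets $\mathcal C_i\subset\Sph$ and complete hyperbolic metrics on $N_i=\Sph\setminus\mathcal C_i$ such that $N_i\to M$ geometrically.
\end{thm}

\begin{proof}
Fix $p\in M$. By Proposition \ref{reduction} followed by Theorem \ref{cc}, the closed ball of radius $i$ about $p$ has a $(1+\frac1i)$-bilipschitz embedding in a hyperbolic Cantor set complement $N_i$. Take the image of $p$ as base point.
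\end{proof}

\section{The gluing construction}\label{sec:glue}

Throughout this section, $X$ is a Kleinian manifold and $K\subset\Int X$ is compact. We say that a compact manifold $X'\supset X$ is \emph{Kleinian rel $K$} if it has a Kleinian atlas that agrees with that of $X$ near $K$. A \emph{homeomorphism rel $K$} is one that is the identity near $K$.

For a simple closed curve $c\subset\partial X$, let $X\cup_c(\Sigma_{g,1}\times I)$ be the result of gluing $\partial\Sigma_{g,1}\times I$ to an annular neighbourhood of $c$ in $\partial X$. Up to homeomorphism rel $K$ it depends only on $g$ and the isotopy class of $c$, because every homeomorphism of $\partial\Sigma_{g,1}\times I$ extends over $\Sigma_{g,1}\times I$. Our goal is:

\begin{customprop}{\ref{glue}}
For every simple closed curve $c\subset\partial X$ there is $g$ such that $X\cup_c(\Sigma_{g,1}\times I)$ is Kleinian rel $K$.
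\end{customprop}

We begin with 1-handles. A \emph{half-ball} in $X$ is a closed half-space of $\Hb$ contained in a chart, and its \emph{dome} is the closed hemisphere that bounds it. Every point of $\partial X$ has arbitrarily small half-ball neighbourhoods.

\begin{lem}\label{handle}
Any orientable manifold obtained by attaching 1-handles to $X$ is Kleinian rel $K$.
\end{lem}

\begin{proof}
At the two feet of each handle take small disjoint half-balls $B,B'$ missing $K$. Choose $f\in\PSL(\C)$ which, in the charts, maps $B$ onto the closure of the complement of $B'$. Remove $B$ and $B'$, keeping their domes, and glue the domes by $f$. The charts on the two sides fit together by $f$, so the result is a Kleinian manifold. Removing half-balls does not change $X$ up to homeomorphism rel $K$, and gluing two boundary disks amounts to attaching a 1-handle.
\end{proof}

\begin{defin}
A simple closed curve $c\subset\partial X$ is \emph{round} if it is not null-homotopic in $X$ and, in the charts, it is locally an arc of a circle of $\widehat\C$.
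\end{defin}

\begin{lem}\label{round}
If $c_0,\dots,c_k\subset\partial X$ are disjoint round curves and $g$ is large, then the manifold obtained by attaching a copy of $\Sigma_{g,1}\times I$ along each $c_j$ is Kleinian rel $K$.
\end{lem}

\begin{proof}
We will alter $X$ only in an arbitrarily small neighbourhood of each curve, so it suffices to treat a single round curve $c$.

\emph{A neighbourhood of $c$.} By Lemma \ref{complete}, a lift $\tilde c$ of $c$ is an embedded line in the domain of discontinuity, with $c=\tilde c/\langle\gamma\rangle$ for a loxodromic element $\gamma$. As $c$ is round, $\tilde c$ is an arc of a circle joining the fixed points of $\gamma$. We normalise so that $\tilde c=(0,\infty)$. Then $\gamma(z)=e^\ell z$, and we may take $\ell>0$.

Let $\HH^2\subset\HH^3$ be the vertical plane over $\R$. The geodesics perpendicular to it, with their endpoints, give a product decomposition
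\[
\Hb\setminus(\R\cup\{\infty\})=\HH^2\times I
\]
in which $\PSL(\R)$ acts on the first factor only. Thus $F\times I$ has natural charts in $\Hb$ for every oriented hyperbolic surface $F$.

Let $A\subset\HH^2/\langle\gamma\rangle$ be the funnel facing $c$. Its boundary is a closed geodesic of length $\ell$. Let $A_w\subset A$ be the set of points at distance more than $w$ from $\partial A$. Then
\[
V_w=(A_w\times I)\cup c
\]
is the quotient by $\langle\gamma\rangle$ of a Euclidean half-cone about $(0,\infty)$, whose angle tends to $0$ as $w\to\infty$. The projection to $X$ is a local homeomorphism near the compact curve $c$, and is injective on $c$. So for large $w$ it embeds the closure of $V_w$ as a small regular neighbourhood of $c$ missing $K$. Fix such a $w$. Then $X\setminus V_w$ is homeomorphic to $X$ rel $K$, with $\partial A_w\times I$ corresponding to an annular neighbourhood of $c$.

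\emph{A surface with a wide collar.} Put $n=4g$ and define $h>0$ by
\[
\sinh h\,\sinh\frac{\ell}{2n}=\cos\frac\pi n .
\]
Then $h>w$ for large $g$. By \cite[Theorem 7.17.1]{Be}, there is a hyperbolic quadrilateral with three right angles and a fourth angle $\pi/n$, in which the two sides away from the acute vertex have lengths $\ell/2n$ and $h$. Place $2n$ copies of it in $A$, with the sides of length $\ell/2n$ along $\partial A$, each the mirror image of the next. They form an annulus which contains the $h$-neighbourhood of $\partial A$ in $A$. Its outer boundary has $n$ geodesic sides of equal length, and all its interior angles are $2\pi/n$. Glue these sides in the pattern $[a_1,b_1]\cdots[a_g,b_g]$. The $n$ vertices become one point, of total angle $2\pi$, so we get a hyperbolic metric on $\Sigma_{g,1}$.

Let $F\cong\Sigma_{g,1}$ be the part of this surface at distance at least $w$ from its boundary. Since $h>w$, the surfaces $F$ and $\overline{A_w}$ are isometric near their boundaries. Hence the charts of $X\setminus V_w$ and of $F\times I$ fit together along $\partial A_w\times I=\partial F\times I$. Their union is compact, so it is the required Kleinian manifold.
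\end{proof}

The next lemma is the key step. Topologically, it subdivides a 2-handle attached along $c$ into $k$ 1-handles and $k+1$ 2-handles. Given $k\geq1$, let $D$ be a disk cut by disjoint bands $\beta_1,\dots,\beta_k$ into disks $D_0,D_1,\dots,D_k$, where $\beta_j$ lies between $D_0$ and $D_j$ and has both ends on $\partial D$.

\begin{lem}\label{corner}
For every simple closed curve $c\subset\partial X$ there is $k\ge1$ such that
\[
X^+=X\cup\bigcup_{j=1}^k(\beta_j\times I)\ \subset\ X\cup_c(D\times I)
\]
is Kleinian rel $K$, with an atlas in which the curves $\partial D_j\times\{\frac12\}$, $0\leq j\leq k$, are all round.
\end{lem}

\begin{proof}
After an isotopy, $c$ is a polygon with $k\geq3$ corners whose sides are circular arcs, consecutive ones lying on transverse circles. To arrange this, make $c$ smooth, replace short subarcs by chords in charts, and bend the chords slightly if necessary.

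The two circles through the $j$-th corner meet in a second point, which we send to $\infty$. This gives a small chart, missing $K$, in which the corner is $0$ and $c$ consists of initial segments of the rays $\arg z=\pm\theta$, with $0<\theta<\pi/2$. We take these $k$ charts to be disjoint. Choose $u$ close to $0$ on the upper ray, and a small half-ball $B$ centred at $u$ and disjoint from $\R$. Let $\sigma$ be the reflection of $\Hb$ extending $z\mapsto\bar z$, and let $\tau$ be the reflection in the dome of $B$. Attach a 1-handle as in the proof of Lemma \ref{handle}, using
\[
B'=\sigma(B),\qquad f=\sigma\circ\tau\in\PSL(\C).
\]
Doing this at every corner gives a Kleinian manifold $Y$. See Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[dashed] (2.4,1.2)--(0,0)--(2.4,-1.2);
\draw[very thick] (2.4,1.2)--(4.2,2.1) node[right]{$c_0$};
\draw[very thick] (2.4,-1.2)--(4.2,-2.1) node[right]{$c_0$};
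\draw[very thick] (2.4,1.2)--(2.4,-1.2);
\filldraw[fill=gray!20] (2.4,1.2) circle (0.55);
\filldraw[fill=gray!20] (2.4,-1.2) circle (0.55);
\node at (2.4,1.2) {$B$};
\node at (2.4,-1.2) {$B'$};
\node[right] at (2.4,0) {$c_j$};
\fill (0,0) circle (1.5pt) node[left]{$0$};
\end{tikzpicture}
\caption{The $j$-th corner. The two circles are identified by $z\mapsto\bar z$.}\label{fig}
\end{figure}

On the dome of $B$ we have $f=\sigma$. So what remains of $c$ closes up into disjoint simple closed curves $c_0,\dots,c_k$ in $\partial Y$. For $j\geq1$, the curve $c_j$ is the part of the path $[u,0]\cup[0,\bar u]$ outside $B\cup B'$ at the $j$-th corner. The other $k$ arcs form $c_0$.

We claim that $(Y;c_0,\dots,c_k)$ is homeomorphic rel $K$ to $X^+$ with its curves $\partial D_j\times\{\frac12\}$. Place the feet of the handle $\beta_j\times I$ at the disks $B\cap\partial X$ and $B'\cap\partial X$, and shrink the length of the handle to zero. Then both manifolds, with their curves, arise from $(X,c)$ by gluing these pairs of disks. In both cases the gluing map reverses orientation, matches the two points of $c$ on the boundary circles that are nearer the corner, and matches the two farther ones. Any two such maps are isotopic relative to these points, which proves the claim.

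For $j\geq1$, straighten $c_j$ through the paths $[u,s]\cup[s,\bar u]$, $0\leq s\leq\operatorname{Re}u$. Each path is symmetric under $\sigma$, so it gives a simple closed curve in $\partial Y$. This curve misses $c_0$, which in the chart lies in $\{\operatorname{Re}z>\operatorname{Re}u\}$. After this isotopy, $c_j$ lies on the segment $[u,\bar u]$.

All the curves are now locally circular away from the glued circles. They meet these circles along lines through $u$ and along the mirror images of those lines. Since $\tau$ preserves every line through $u$, the transition map $f$ takes each such line to its mirror image. So the curves are locally circular at the glued circles as well. Finally, each of $c_0,\dots,c_k$ crosses some glued dome exactly once. The domes are properly embedded disks in $Y$, so none of the curves is null-homotopic.
\end{proof}

\begin{prop}\label{glue}
For every simple closed curve $c\subset\partial X$ there is $g$ such that $X\cup_c(\Sigma_{g,1}\times I)$ is Kleinian rel $K$.
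\end{prop}

\begin{proof}
Apply Lemma \ref{round} to the manifold $X^+$ and the $k+1$ round curves of Lemma \ref{corner}. The result is $X\cup_c(\Sigma\times I)$, where $\Sigma$ is obtained from $D$ by replacing each $D_j$ with a copy of some $\Sigma_{g',1}$. Thus $\Sigma\cong\Sigma_{(k+1)g',1}$.
\end{proof}

We can now cut up the complement. For a compact PL 3-manifold $X\subset\Sph$ write $E(X)=\Sph\setminus\Int X$. Diameters are measured in the round metric of $\Sph$.

\begin{prop}\label{step}
Suppose that $X$ is a PL submanifold of $\Sph$, and let $\epsilon>0$. Then there is a compact PL submanifold $X'\subset\Sph$ such that:
\begin{enumerate}
\item $X\subset\Int X'$, and $X'$ is Kleinian rel $K$;
\item every component of $E(X')$ has diameter less than $\epsilon$;
\item every component of $E(X)$ contains at least two components of $E(X')$.
\end{enumerate}
\end{prop}

\begin{proof}
Triangulate $\Sph$ with $X$ as a subcomplex. The associated handle decomposition \cite[Chapter 6]{RS} builds $\Sph$ from a regular neighbourhood of $X$, with one $i$-handle for each $i$-simplex not in $X$. Handles of equal index are disjoint. If the triangulation is fine enough, all handles have diameter less than $\epsilon/3$, and each component of $E(X)$ contains at least two 3-handles.

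Let $Y$ be the union of the regular neighbourhood with the 0-handles and 1-handles. It is connected, so the 0-handles cancel against some of the 1-handles, and $Y$ is homeomorphic rel $K$ to $X$ with 1-handles attached. By Lemma \ref{handle}, $Y$ is Kleinian rel $K$.

Let $D\times I$ be a 2-handle. For any $g$, add $g$ small unknotted tubes to the disk $D\times\{\frac12\}$ and thicken the resulting surface. This gives a copy of $\Sigma_{g,1}\times I$ in $D\times I$ with the same attaching annulus $\partial D\times I$. Its complement in $D\times I$ has two components, one adjacent to $D\times\{0\}$ and the other to $D\times\{1\}$. Add such a copy to $Y$ inside each 2-handle in turn, each time choosing $g$ by Proposition \ref{glue}. The resulting manifold $X'$ satisfies (1).

Each component of $E(X')$ consists of exactly one 3-handle together with parts of the 2-handles adjacent to it. This gives (2) and (3).
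\end{proof}

\section{Proof in the convex co-compact case}\label{sec:cc}

\begin{thm}\label{cc}
Let $M$ be a convex co-compact hyperbolic 3-manifold such that $\overline M$ embeds in $\Sph$. Then every compact subset $K$ of $M$ embeds isometrically in a complete hyperbolic manifold $\Sph\setminus\mathcal C$, where $\mathcal C$ is a Cantor set.
\end{thm}

\begin{proof}
Put $X_0=\overline M\subset\Sph$ and $K_0=K$, and fix $p\in K$. For $n\geq1$, let $X_n$ be the Kleinian manifold that Proposition \ref{step} produces from $X_{n-1}$, $K_{n-1}$ and $\epsilon=1/n$. The hyperbolic metric $h_n$ on $\Int X_n$ is complete by Lemma \ref{complete}. So we can choose a compact set $K_n\subset\Int X_n$ containing both $X_{n-1}$ and the closed $h_n$-ball of radius $n$ about $p$. Set
\[
N=\bigcup_n X_n=\bigcup_n\Int K_n,\qquad \mathcal C=\Sph\setminus N=\bigcap_n E(X_n).
\]

The sets $K_n$ increase, and $h_m=h_n$ on $K_n$ for all $m\geq n$. Hence the $h_n$ define a hyperbolic metric on $N$, which agrees with that of $M$ on $K$. A path from $p$ that leaves $K_n$ has length at least $n$. So closed bounded sets are compact, and the metric is complete.

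The set $\mathcal C$ is a nested intersection of non-empty compact sets. It is totally disconnected by Proposition \ref{step}(2). By (3), every component of $E(X_n)$ contains at least two points of $\mathcal C$. These components have diameter less than $1/n$, so $\mathcal C$ has no isolated points. Thus $\mathcal C$ is a Cantor set.
\end{proof}

This completes the proof of Theorem \ref{main}. The proof of Theorem \ref{cc} uses neither Theorem \ref{cores} nor Theorem \ref{density}. Taking $M=\HH^3$ therefore gives an elementary proof of the existence theorem of \cite{SS}, in the following stronger form due to \cite{CVP}.

\begin{cor}
For every $R>0$, some complete hyperbolic Cantor set complement in $\Sph$ contains an isometric copy of a ball of radius $R$ in $\HH^3$.\qed
\end{cor}

\begin{thebibliography}{99}

\bibitem{Be} A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

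\bibitem{BS} J.~Brock and J.~Souto, \emph{Algebraic limits of geometrically finite manifolds are tame}, Geom. Funct. Anal. 16 (2006), 1--39.

\bibitem{CM} R.~D. Canary and Y.~N. Minsky, \emph{On limits of tame hyperbolic 3-manifolds}, J. Differential Geom. 43 (1996), 1--41.

\bibitem{CVP} T.~Cremaschi and F.~Vargas Pallete, \emph{Hyperbolic limits of Cantor set complements in the sphere}, arXiv:2006.03905.

\bibitem{FPS} U.~Fuchs, J.~S. Purcell and J.~Stewart, \emph{Constructing knots with specified geometric limits}, Pacific J. Math. 324 (2023), no.~1.

\bibitem{Mas} B.~Maskit, \emph{Kleinian groups}, Springer, 1988.

\bibitem{MT} K.~Matsuzaki and M.~Taniguchi, \emph{Hyperbolic manifolds and Kleinian groups}, Oxford University Press, 1998.

\bibitem{MMS} D.~McCullough, A.~Miller and G.~A. Swarup, \emph{Uniqueness of cores of non-compact 3-manifolds}, J. London Math. Soc. (2) 32 (1985), 548--556.

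\bibitem{Mo} E.~E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem{NS} H.~Namazi and J.~Souto, \emph{Non-realizability and ending laminations: proof of the density conjecture}, Acta Math. 209 (2012), 323--395.

\bibitem{Oh} K.~Ohshika, \emph{Realising end invariants by limits of minimally parabolic, geometrically finite groups}, Geom. Topol. 15 (2011), 827--890.

\bibitem{PS} J.~S. Purcell and J.~Souto, \emph{Geometric limits of knot complements}, J. Topol. 3 (2010), 759--785.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Sc} G.~P. Scott, \emph{Compact submanifolds of 3-manifolds}, J. London Math. Soc. (2) 7 (1973), 246--250.

\bibitem{SS} J.~Souto and M.~Stover, \emph{A Cantor set with hyperbolic complement}, Conform. Geom. Dyn. 17 (2013), 58--67.

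\end{thebibliography}

\end{document}
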